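\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\Db}{\bar D}
\newcommand{\cD}{{\cal D}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cH}{{\cal H}}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\partial}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Coupled N=2 Supersymmetrization of the Sawada-Kotera and Kaup-Kupershmidt Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the supercomplex $N=2$ Sawada-Kotera and Kaup-Kupershmidt equations the fermions do not act on the bosons. We show that these two equations are the antichiral and chiral reductions of a single $N=2$ equation in which they do. It has a Lax representation, a local even Hamiltonian structure and infinitely many even conserved currents in involution. Its chiral reduction gives a Lax representation of the supercomplex Kaup-Kupershmidt equation. Factorizing the Lax operator, we obtain a coupled $N=2$ Sawada-Kotera equation for one real superfield, which contains the $N=1$ equation of Tian and Liu. Both constructions are carried out for Lax operators of every odd order.
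\end{abstract}

\section{Introduction}

The Sawada-Kotera (S-K) and Kaup-Kupershmidt (K-K) equations
\begin{align}
u_t&=\big(u_{4x}+5uu_{xx}+\tfrac53u^3\big)_x, & \ell&=\p^3+u\p, \label{sk}\\
u_t&=\big(u_{4x}+10uu_{xx}+\tfrac{15}2u_x^2+\tfrac{20}3u^3\big)_x, & \ell&=\p^3+2u\p+u_x, \label{kk}
\end{align}
both follow from the Lax equation $\ell_t=9[\ell,\ell^{5/3}_{\ge0}]$ \cite{SK,Kaup,FG}. They are the simplest reductions of the BKP and CKP hierarchies \cite{DJKM}.

A soliton equation may have two kinds of supersymmetric extension. In a B extension, such as that of Becker and Becker \cite{BB}, the even components evolve on their own. In a coupled extension the odd components act back on the even ones, as in the $N=1$ and $N=2$ Korteweg-de Vries equations of \cite{MR,LM}.

For $N=1$, Tian and Liu \cite{TL} found the coupled S-K equation
\begin{equation}\label{tl}
\Psi_t=\Psi_{5x}+5\Psi_{xxx}(\cD\Psi)+5\Psi_{xx}(\cD\Psi_x)+5\Psi_x(\cD\Psi)^2 ,
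\end{equation}
whose odd Hamiltonian structure is given in \cite{Pop09}. Tian and Wang \cite{TW} proved that there is no coupled integrable K-K equation among the homogeneous equations for one fermionic $N=1$ superfield.

For $N=2$, Popowicz \cite{Pop18} applied the supercomplexification $u\to(\cD_1\cD_2\Phi)+i\Phi_x$ of \cite{Pop99,Pop00} to (\ref{sk}) and (\ref{kk}). The resulting $BN=2$ equations have odd bi-Hamiltonian structures and superfermionic conserved currents, but both are B extensions. A Lax representation was obtained there for S-K and left open for K-K. We know of no coupled $N=2$ extension of either equation in the literature.

In this paper we construct two coupled equations. The first is written for an unconstrained complex superfield $W$:
\begin{equation}\label{W}
\begin{split}
W_t=G_x,\qquad G={}&W_{4x}+10WW_{xx}+\tfrac{15}2\big(W_x^2-(D\Db W)^2\big)+\tfrac{20}3W^3\\
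&+5(\Db W)(DW_x)+10(\Db W_x)(DW).
\end{split}
\end{equation}
Its Lax operator is $\p^3+\Db(WD+DW)$, acting on chiral superfields. The constraint $\Db W=0$ gives the supercomplex K-K equation, and $DW=0$ gives the supercomplex S-K equation.

The second equation is written for one real superfield $\Phi$, so it has the same field content as the equations of \cite{Pop18}. With $E=(\cD_1\cD_2\Phi)$ and $\eta_a=(\cD_a\Phi)$ it reads
\begin{equation}\label{Phi}
\begin{split}
\Phi_t={}&\big[\Phi_{4x}+5(E\Phi_x)_x+5\Phi E^2+20\Phi^2\Phi_{xx}+25\Phi\Phi_x^2+16\Phi^5\\
&\quad+5\eta_{1,x}\eta_{2,x}-40\Phi^2\eta_1\eta_2\big]_x\\
&+10(E_x-4\Phi\Phi_x)\eta_1\eta_2-10\Phi_x(\eta_{1,x}\eta_1+\eta_{2,x}\eta_2).
\end{split}
\end{equation}
It reduces to (\ref{tl}) for $\Phi=\theta_2\Psi$. It is mapped to (\ref{W}) by a nonlinear counterpart of the supercomplexification,
\begin{equation}\label{miura}
2W=(\cD_1\cD_2\Phi)+3i\Phi_x+4\Phi^2 .
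\end{equation}

We use the chirality preserving operators introduced in \cite{Pop93}. Their product rule, trace and anti-involution are taken from Delduc and Gallot \cite{DG}. The splitting of the algebra used in \cite{DG} is not isotropic. Our main step is to pass to the skew-adjoint operators, which admit a different splitting that is both local and isotropic. The Hamiltonian theory then follows Adler's scheme \cite{Adler}, and the factorization follows the classical pattern of \cite{FG,KW}. Reductions of B and C type of $N=1$ KP hierarchies have been studied in \cite{RS,LG}.

Section 2 fixes the notation. Section 3 constructs a hierarchy for each odd order and describes its reductions. Sections 4 and 5 are devoted to the equations (\ref{W}) and (\ref{Phi}), and Section 6 concludes.

\section{Notation used in the N=2 supersymmetry}

Let $\cD_a=\p/\p\theta_a+\theta_a\p$ for $a=1,2$, and put
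\[
D=\tfrac12(\cD_1-i\cD_2),\qquad \Db=\tfrac12(\cD_1+i\cD_2).
\]
Then
\[
D^2=\Db^2=0,\qquad D\Db+\Db D=\p,\qquad \Db D=\tfrac12(\p-i\cD_1\cD_2).
\]
A superfield $f$ is chiral if $\Db f=0$ and antichiral if $Df=0$. The operators $e=\Db D\p^{-1}$ and $\bar e=D\Db\p^{-1}$ are the projectors onto these two classes. Complex conjugation $\sigma$ fixes $\cD_1$, $\cD_2$ and real superfields, and keeps the order of factors. It exchanges $D$ and $\Db$, and $\im f=(f-\sigma f)/2i$.

All coefficients below are polynomials in the superfields and their $D,\Db$ derivatives. An evolution equation with such a right-hand side is $N=2$ supersymmetric. The superspace integral $\int f$ is the class of $f$ modulo the images of $D$ and $\Db$.

A \emph{scalar operator} is a series $X=\sum_{j\le j_0}x_j\p^j$ with even coefficients, and $\res X=x_{-1}$. The expressions $(DX)$, $(\Db X)$, $X_x$ and
\[
X'=(\Db DX)
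\]
are formed coefficient by coefficient. The formal adjoint is defined by $\p^*=-\p$, $D^*=-D$, $\Db^*=-\Db$ and $(AB)^*=(-1)^{|A||B|}B^*A^*$. We shall use
\begin{equation}\label{parts}
\res X^*=-\res X,\qquad \int\res[X,Y]=0,\qquad \int fg'=-\int(D\Db f)g .
\end{equation}

The chirality preserving operators
\[
\br X=\Db XD=X\Db D+(\Db X)D
\]
form an algebra $\cC$ with unit $e=\br{\p^{-1}}$ and product \cite{DG}
\begin{equation}\label{prod}
\br X\br Y=\br{X\p Y+(\Db X)(DY)} .
\end{equation}
If $X$ has leading term $x_j\p^j$, we say that $\br X$ has order $j+1$ and leading coefficient $x_j$. By (\ref{prod}), orders add and leading coefficients multiply, while a commutator loses at least one order. Hence, by the usual recursion, a monic element is invertible, and a monic element of order $n$ has a unique monic $n$-th root.

The trace is $\Tr\br X=\int\res X$. Integration by parts gives
\begin{equation}\label{tr}
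\Tr\br X\br Y=\int\res X(\p Y-Y'),
\end{equation}
which is symmetric in $X,Y$ by (\ref{parts}).

Finally, $A^\dagger=\Db A^*D\p^{-1}$ is an anti-involution of $\cC$ \cite{DG}. Since $\br X^*=-DX^*\Db$, we have
\begin{equation}\label{dag}
\br X^\dagger=-\Db DX^*e=-\br{X^*+(X^*)'\p^{-1}} .
\end{equation}

\section{N=2 supersymmetric hierarchies of odd order}

\subsection{Skew-adjoint operators}

Let $\g=\{A\in\cC: A^\dagger=-A\}$. This is a Lie algebra. For a self-adjoint scalar operator $Y$ put
\[
\Lambda_Y=\Db(YD+DY)e=\br{2Y+Y'\p^{-1}} .
\]
Such a $Y$ is uniquely a sum $\sum_j\p^jy_j\p^j$. Let $\g_+$ consist of the $\Lambda_Y$ with $Y$ differential, and $\g_-$ of those with $Y$ of order at most $-2$.

\begin{lemma}\label{split}
Every element of $\g$ equals $\Lambda_Y$ for a unique $Y=Y^*$. The spaces $\g_\pm$ are subalgebras and $\g=\g_+\oplus\g_-$. Moreover
\begin{equation}\label{pair}
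\Tr\Lambda_Y\Lambda_Z=4\int\res Y\p Z .
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{dag}), $\Lambda_Y=\br Y-\br Y^\dagger$ lies in $\g$. Conversely, let $\br X\in\g$, where $X$ has leading term $x_j\p^j$. Then (\ref{dag}) forces $j$ to be even. Subtracting $\Lambda_Y$ with $Y=\frac12\p^{j/2}x_j\p^{j/2}$ lowers the order, and we iterate. This gives existence, and the leading term also gives uniqueness.

The space $\g_-$ consists of all elements of $\g$ of negative order, so it is a subalgebra. For $\g_+$ consider
\[
\cC_+=\{\br{X+r\p^{-1}}:\ X\text{ differential},\ \Db r=0\}.
\]
Multiply two such elements $\br{X+r\p^{-1}}$ and $\br{Y+s\p^{-1}}$ by the rule (\ref{prod}). The only term with a negative power of $\p$ is
\[
\big(X[s_x]+(\Db X)[Ds]+rs\big)\p^{-1}=\big(\Db(X[Ds])+rs\big)\p^{-1},
\]
where $X[f]$ is the result of applying $X$ to $f$. Its coefficient is chiral, so $\cC_+$ is an algebra. It contains $\g_+$, because $Y'$ has chiral coefficients, and it meets $\g_-$ only in zero. Thus $\g_+=\g\cap\cC_+$ is a subalgebra.

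For $X=2Z+Z'\p^{-1}$ we have $\p X-X'=2\p Z-Z'$. Therefore (\ref{tr}) gives
\[
\Tr\Lambda_Y\Lambda_Z=\int\res\big(4Y\p Z-2YZ'+2Y'Z-Y'\p^{-1}Z'\big).
\]
The last term is $\Db$-exact. The two middle terms drop out by (\ref{parts}), since each is a product of two self-adjoint operators.
\end{proof}

By (\ref{pair}) both subalgebras are isotropic. For $j,l\ge0$ the same formula gives
\begin{equation}\label{dual}
Y=\p^jy\p^j,\quad Z=\p^{-l-1}z\p^{-l-1}\quad\Longrightarrow\quad\Tr\Lambda_Y\Lambda_Z=4\delta_{jl}\int yz .
\end{equation}
For $A\in\g$, the symbols $A_\pm$ denote its components in $\g_\pm$.

\subsection{Lax representation, conserved currents and Hamiltonian structure}

Fix $n=2m+1\ge3$ and unconstrained even superfields $W_0,\dots,W_{m-1}$. Give $\p$ weight 1 and $W_j$ weight $2(m-j)$. The Lax operator is
\begin{equation}\label{lax}
\cL=\Lambda_Y,\qquad Y=\tfrac12\p^{2m}+\sum_{j=0}^{m-1}\p^jW_j\p^j .
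\end{equation}
The operator $-(\cL^{1/n})^\dagger$ is a monic $n$-th root of $\cL$, so it equals $\cL^{1/n}$. Hence $\cL^{k/n}\in\g$ for odd $k$. For odd $k$ and even $l>0$ define
\[
B_k=(\cL^{k/n})_+,\qquad H_l=\frac n{4l}\Tr\cL^{l/n},
\]
and write $(\cL^{k/n})_-=\Lambda_Z$ with $Z=\sum_{j\ge0}\p^{-j-1}z_{k,j}\p^{-j-1}$.

For a functional $F$, let $\nabla F=\Lambda_Z$ with $Z=\sum_{j<m}\p^{-j-1}(\delta F/\delta W_j)\p^{-j-1}$. By (\ref{dual}), $\delta F=\frac14\Tr(\delta\cL\,\nabla F)$.

\begin{theorem}\label{hier}
For odd $k>0$ the Lax equations
\begin{equation}\label{flow}
\p_k\cL=[B_k,\cL]
\end{equation}
define commuting local $N=2$ supersymmetric flows of $W_0,\dots,W_{m-1}$. They are Hamiltonian, $\p_kF=\{F,H_{k+n}\}$, with respect to the local even Poisson bracket
\begin{equation}\label{pb}
\{F,H\}=\tfrac14\Tr\big(\cL\,[\nabla H,\nabla F]\big).
\end{equation}
The $H_l$ are conserved and in involution. The flows with $n\nmid k$ are linearly independent, and so are the currents with $n\nmid l$.
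\end{theorem}

\begin{proof}
The right-hand side of (\ref{flow}) lies in $\g_+$ by Lemma \ref{split}. It also equals $[\cL,(\cL^{k/n})_-]$, so its order is at most $n-2$. It is therefore a variation of (\ref{lax}), and the flow is well defined. The terms of order $n-2$ give
\begin{equation}\label{top}
\p_kW_{m-1}=n\,\p z_{k,0}.
\end{equation}

Uniqueness of the root gives $\p_k\cL^{q/n}=[B_k,\cL^{q/n}]$ for all $q$. Taking the trace, we get $\p_kH_l=0$. For odd $q$, projecting onto $\g_+$ and using $[\cL^{k/n},\cL^{q/n}]=0$, we get
\begin{equation}\label{zc}
\p_kB_q-\p_qB_k=[B_k,B_q].
\end{equation}
Hence the flows commute.

By (\ref{dual}), $\g_+$ is dual to $\g_-$, and (\ref{pb}) is, up to normalization, the Lie-Poisson bracket of $\g_-$. Its Hamiltonian vector fields are $[\cL,A]_+$ with $A\in\g_-$. They have order at most $n-2$, so they are tangent to the affine space (\ref{lax}). The bracket therefore restricts to this space and satisfies the Jacobi identity there.

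Next, $\delta H_{k+n}=\frac14\Tr(\delta\cL\,\cL^{k/n})$, so $\delta H_{k+n}/\delta W_j=z_{k,j}$. The difference $(\cL^{k/n})_--\nabla H_{k+n}$ has order at most $-n$, so its commutator with $\cL$ lies in $\g_-$. Thus $[\cL,\nabla H_{k+n}]_+=[B_k,\cL]$, which is the Hamiltonian form. This also holds for $-n<k<0$, where $B_k=0$. Since $\p_kH_l=0$, all the $H_l$ are in involution.

Finally, set $W_{m-1}$ equal to a constant $c$ and the other fields to zero. Then $\cL^{q/n}=\br{\p^{q-1}(1+2c\p^{-2})^{q/n}}$. The density of $\Tr\cL^{l/n}$ and the function $2z_{k,0}$ become
\begin{equation}\label{const}
\binom{l/n}{l/2}(2c)^{l/2}\qquad\text{and}\qquad\binom{k/n}{(k+1)/2}(2c)^{(k+1)/2}.
\end{equation}
These are nonzero when $l/n$ and $k/n$ are not integers. Total derivatives vanish on constants, so $H_l\neq0$. By (\ref{top}), $\p_k\ne0$. Independence follows because the weights are distinct.
\end{proof}

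\subsection{Reductions}

\begin{theorem}\label{red}
In each of the following cases the flows (\ref{flow}) reduce to the classical flows $\p_k\ell=[\ell^{k/n}_{\ge0},\ell]$, and $\res\ell^{k/n}=2z_{k,0}$.
\begin{enumerate}
\item All $W_j$ are chiral, and $\ell=Y\p+\p Y$. This is the $n$-reduced CKP hierarchy with chiral coefficients.
\item All $W_j$ are antichiral, and $\ell=2Y\p$. This is the $n$-reduced BKP hierarchy with antichiral coefficients.
\item The odd components vanish, and $\ell=2Y\p+Y'$ at $\theta_1=\theta_2=0$. These are the odd flows of the full Gelfand-Dickey hierarchy of order $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider operators with chiral coefficients in the first case and with antichiral coefficients in the second. In the third case work modulo the ideal generated by the odd fields. Each time the last term of (\ref{prod}) vanishes, so $\br X\mapsto X\p$ is a homomorphism to ordinary pseudo-differential operators.

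This homomorphism sends $\cL$ to $\ell=2Y\p+Y'$ and $\cL^{1/n}$ to $\ell^{1/n}$. It sends $\g_+$ to differential operators and $\g_-$ to operators of negative order. Hence $B_k\mapsto\ell^{k/n}_{\ge0}$, and the formula for the residue follows.

In the first case $Y'=Y_x$, and in the second $Y'=0$. In both, $\p_kW_j$ is a polynomial in the $W$'s and their $x$-derivatives, so the constraint is preserved. In the third case the $2m$ fields $W_j$, $W_j'$ are related triangularly to the $n-1$ coefficients of a general operator $\p^n+u_{n-2}\p^{n-2}+\dots+u_0$.
\end{proof}

\section{N=2 and BN=2 supersymmetric Kaup-Kupershmidt equation}

\subsection{The coupled N=2 equation}

Take $n=3$ and write $W=W_0$ and $V=(D\Db W)$, so that $W'+V=W_x$.

\begin{theorem}\label{main}
Equation (\ref{W}) has the Lax representation
\begin{equation}\label{lax3}
\cL_t=9[\cL,B_5],\qquad \cL=\big(\p^3+\Db(WD+DW)\big)e,
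\end{equation}
and the Hamiltonian form
\begin{equation}\label{ham}
W_t=\p\frac{\delta\cH}{\delta W},\qquad
\cH=\int\Big(\tfrac12W_{xx}^2-5WW_x^2+\tfrac52WW'^2-5WV^2+\tfrac53W^4\Big).
\end{equation}
It has commuting symmetries of weights $1,5,7,11,\dots$ and even conserved currents $H_2,H_4,H_8,H_{10},\dots$ in involution.
\end{theorem}

\begin{proof}
By (\ref{top}), equation (\ref{lax3}) is $W_t=\p\,\delta\cH/\delta W$ with $\cH=-27H_8$. In view of Theorem \ref{hier}, only $\cH$ remains to be computed.

By (\ref{prod}), its density has weight 8, and each monomial contains equally many $D$'s and $\Db$'s. Linear terms are total derivatives. Quadratic terms reduce to $\int WW_{4x}$ and $\int WW'_{xxx}$. By (\ref{parts}) the latter equals $\int WV_{xxx}$, so it is half of the former.

The cubic monomials with odd factors are multiples of
\[
(\Db W^2)(DW_x),\quad(\Db W_x)(DW^2),\quad\big(\Db(WW')\big)(DW),\quad(\Db W)\big(D(WV)\big).
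\]
Integration by parts removes their odd factors. The remaining cubic monomials reduce to $W$ times a quadratic form in $W'$ and $V$. Therefore
\[
\cH=\int\big(c_0W_{xx}^2+c_1WW_x^2+c_2WW'^2+c_3WV^2+c_4W^4\big),
\]
and (\ref{parts}) gives
\begin{align*}
\frac{\delta\cH}{\delta W}={}&2c_0W_{4x}-c_1(W_x^2+2WW_{xx})+4c_4W^3\\
&+c_2\big[W'^2-2W'V+2(\Db W)(DW_x)\big]\\
&+c_3\big[V^2-2W'V+2(DW)(\Db W_x)\big].
\end{align*}

For chiral $W$ we have $W'=W_x$ and $V=0$. By Theorem \ref{red} the flow is then (\ref{kk}) with $u=W$, so
\[
c_0=\tfrac12,\qquad c_1=-5,\qquad c_2=\tfrac52,\qquad c_4=\tfrac53 .
\]
For antichiral $W$ we have $W'=0$ and $V=W_x$. The flow is then (\ref{sk}) with $u=2W$, whose flux has no term $W_x^2$. So $c_3=c_1=-5$. With these values $\delta\cH/\delta W=G$.
\end{proof}

The first two currents are proportional to $\int W$ and $\int W^2$. Denote by $w,\xi,\zeta,v$ the values of $W$, $(DW)$, $(\Db W)$, $V$ at $\theta_1=\theta_2=0$. Applying $1$, $D$, $\Db$ and $D\Db$ to (\ref{W}), we find the component form
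\begin{align*}
w_t&=\big[w_{4x}+10ww_{xx}+\tfrac{15}2(w_x^2-v^2)+\tfrac{20}3w^3+5\zeta\xi_x+10\zeta_x\xi\big]_x,\\
\xi_t&=\big[\xi_{4x}+10w\xi_{xx}+5(3w_x+v)\xi_x+10(w_{xx}+v_x+2w^2)\xi\big]_x,\\
\zeta_t&=\big[\zeta_{4x}+10w\zeta_{xx}+5(w_x-v)\zeta_x+5(w_{xx}+v_x+4w^2)\zeta\big]_x,\\
v_t&=\big[v_{4x}+10wv_{xx}+5(w_xv)_x+20w^2v\\
&\qquad+10\xi\zeta_{xx}+5\xi_x\zeta_x+5\xi_{xx}\zeta+40w\xi\zeta\big]_x .
\end{align*}
The bosonic sector is the fifth order flow of the Boussinesq hierarchy, with $\ell=\p^3+2w\p+w_x-v$. The fermions enter both even equations, and this is not an effect of the chosen variables.

\begin{proposition}\label{coupled}
Consider a parity preserving change of the component fields that is given, together with its inverse, by differential polynomials without constant terms. No such change makes the even equations independent of the odd fields.
\end{proposition}

\begin{proof}
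The linear part of the system is $\p^5$ times the identity. Represent quadratic terms by their symbols, which are polynomials in $k_1,k_2$. The quadratic part of the change alters these symbols by multiples of
\[
p=(k_1+k_2)^5-k_1^5-k_2^5 .
\]
The linear part is invertible over $\mathbb C[\p]$ and does not mix parities. It therefore acts invertibly, modulo $p$, on the fermion bilinears of the even equations. The bilinear in $w_t$ has symbol $5(k_1+k_2)(2k_1+k_2)$, which is not divisible by $p$.
\end{proof}

\subsection{The BN=2 supercomplex reductions}

Let $\Phi$ be real and $E=(\cD_1\cD_2\Phi)$. The superfield
\[
U=E+i\Phi_x=2i(\Db D\Phi)
\]
is chiral. The supercomplex K-K and S-K equations of \cite{Pop18} are
\begin{align}
\Phi_t&=\Phi_{5x}+10E\Phi_{xxx}+15E_x\Phi_{xx}+10E_{xx}\Phi_x+20E^2\Phi_x-\tfrac{20}3\Phi_x^3,\label{bkk}\\
\Phi_t&=\Phi_{5x}+5E\Phi_{xxx}+5E_{xx}\Phi_x+5E^2\Phi_x-\tfrac53\Phi_x^3.\label{bsk}
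\end{align}
They have the form $\Phi_t=\im f(U)$, where $f$ is the flux in (\ref{kk}) and (\ref{sk}) respectively. Applying $2i\Db D$ gives $U_t=f(U)_x$. Conversely, the imaginary part of the last equation is the $x$-derivative of the equation for $\Phi$. Theorem \ref{red} now yields the following result.

\begin{corollary}
Equation (\ref{bkk}) is the reduction $W=U$ of (\ref{W}), and (\ref{bsk}) is the reduction $2W=\sigma U$. Up to one integration in $x$, the supercomplex K-K equation is equivalent to $L_t=9[L,B_5+\sigma B_5]$, where $B_5$ is taken at $W=U$ and
\begin{equation}\label{lkk}
L=\p^3+2E\p+2\Phi_x\cD_1\cD_2+E_x+\Phi_{xx}\cD_1\cD_2\p^{-1}.
\end{equation}
\end{corollary}

\begin{proof}
For $W=U$ we have $\cL=(\p^3+2U\p+U_x)e$. Since $Ue+(\sigma U)\bar e=E+\Phi_x\cD_1\cD_2\p^{-1}$, we get $L=\cL+\sigma\cL$. Elements of $\cC$ and $\sigma\cC$ annihilate each other, so the equation for $L$ splits into (\ref{lax3}) and its conjugate.
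\end{proof}

The operator (\ref{lkk}) belongs to the supercomplexified algebra introduced in \cite{Pop00}.

On both reductions the densities of the $H_l$ are chiral or antichiral, so their superspace integrals vanish for decaying fields. This is the same vanishing of the trace that was observed for supercomplex Lax operators in \cite{Pop18,Pop00}. The gradients do not vanish, however. By Theorem \ref{red},
\[
\rho_k=2\,\frac{\delta H_{k+3}}{\delta W}=\res\ell^{k/3}
\]
is a conserved density of the reduced equation. Its lowest component gives a current of the complex K-K or S-K equation. The integral $\int dx\,(D\rho_k)$ in the chiral case, or $\int dx\,(\Db\rho_k)$ in the antichiral case, is a superfermionic current. Both kinds of current thus come from the Lax operator.

\section{N=2 and N=1 supersymmetric Sawada-Kotera equation}

\subsection{Factorization of the Lax operator}

Let $\Phi_1,\dots,\Phi_m$ be real unconstrained superfields, and put
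\[
K=\p^m+\sum_{j=1}^mi^j\big(\Phi_j\p^{m-j}+\p^{m-j}\Phi_j\big),\qquad M=DKe,\qquad\bar M=\sigma M .
\]
Then $\sigma K=(-1)^mK^*$ and $\bar M=(-1)^m\Db K^*\bar e$. The product of the two factors is
\begin{equation}\label{fact}
\cL=\bar MM=(-1)^m\Db K^*DKe=(-1)^m\big\langle K^*K+\big(\Db(K^*(DK))\big)\p^{-1}\big\rangle .
\end{equation}
It is a monic element of $\cC_+$ of order $n=2m+1$. Since $\cL^*=(-1)^{m+1}\bar eK^*DK\Db$, we have $\cL^\dagger=-\cL$. By Lemma \ref{split} and its proof, $\cL$ has the form (\ref{lax}). Thus (\ref{fact}) expresses the $W_j$ as differential polynomials in the $\Phi_j$. Write $\bar B_k=\sigma B_k$.

\begin{theorem}\label{real}
For odd $k>0$ the equations
\begin{equation}\label{mflow}
\p_kM=\bar B_kM-MB_k
\end{equation}
define real, local, commuting $N=2$ supersymmetric flows of $\Phi_1,\dots,\Phi_m$, with
\begin{equation}\label{mtop}
\p_k\Phi_1=2\im z_{k,0}.
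\end{equation}
The substitution (\ref{fact}) maps them to the flows (\ref{flow}). The flows with $n\nmid k$ are linearly independent, and so are the conserved currents $\operatorname{Re}H_l$ with $n\nmid l$.
\end{theorem}

\begin{proof}
A scalar operator $T$ is determined by $DTe$. The relations of Section 2 give
\begin{align}
M\br X&=D\big[KX\p+\big(D(K(\Db X))\big)\big]e,\label{r}\\
(DX\Db)M&=D\big[X\p K+(DX)(\Db K)\big]e.\label{l}
\end{align}
The bracket in (\ref{l}) depends triangularly on $X$. So for each $A\in\cC$ there is a unique $\tilde A\in\sigma\cC$ with $MA=\tilde AM$, and $\tilde A$ has the same order and leading coefficient as $A$. The map $A\mapsto\tilde A$ is multiplicative and sends $\cL$ to $M\bar M=\sigma\cL$. Uniqueness of roots gives $M\cL^{k/n}=\sigma(\cL^{k/n})M$. Consequently
\begin{equation}\label{two}
\bar B_kM-MB_k=M(\cL^{k/n})_--\sigma\big((\cL^{k/n})_-\big)M=DTe
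\end{equation}
for some $T$.

Apply (\ref{r}) and (\ref{l}) to the first expression in (\ref{two}). The residue of $B_k$ is chiral and that of $\bar B_k$ is antichiral, so $T$ is differential. Applied to the second expression, they show that $T=2(z_{k,0}-\sigma z_{k,0})\p^{m-1}$ plus lower terms. Thus $\p_kK=T$ is a local flow, and (\ref{mtop}) holds.

To prove reality, note that $\bar M=(-1)^{m+1}\Db M^*\Db\p^{-1}$. Apply the linear operation $A\mapsto(-1)^{m+1}\Db A^*\Db\p^{-1}$ to (\ref{mflow}). We have $\Db B_k^*D\p^{-1}=-B_k$ and, by conjugation, $D\bar B_k^*\Db\p^{-1}=-\bar B_k$. The result is
\[
\p_k\bar M=B_k\bar M-\bar M\bar B_k=\sigma(\p_kM).
\]
Hence the $\p_k\Phi_j$ are real, and $\p_k(\bar MM)=[B_k,\bar MM]$. The flows commute by (\ref{zc}) and its conjugate.

If $\Phi_1$ is a constant $b$ and the other fields vanish, then $W_{m-1}=2b^2$ and the other $W_j$ vanish. Independence now follows from (\ref{top}) and (\ref{const}), as in Theorem \ref{hier}.
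\end{proof}

\subsection{The coupled N=2 equation and its N=1 reduction}

For $m=1$ we have $K=\p+2i\Phi$, and (\ref{fact}) becomes the substitution (\ref{miura}). In terms of $J=2i\Phi$ it reads $2W=J'+J_x-J^2$. If $J$ is allowed to be chiral or antichiral, this gives the two Miura maps of Fordy and Gibbons \cite{FG}, to K-K and to S-K respectively.

\begin{theorem}
Equation (\ref{Phi}) has the Lax representation
\[
M_t=9(MB_5-\bar B_5M),\qquad M=D(\p+2i\Phi)e .
\]
It has infinitely many commuting symmetries and even conserved currents. It is coupled in the sense of Proposition \ref{coupled}, and it reduces to (\ref{tl}) for $\Phi=\theta_2\Psi(x,\theta_1,t)$.
\end{theorem}

\begin{proof}
We have $\p_t=-9\p_5$ and $G=-27z_{5,0}$. So (\ref{mtop}) gives $\Phi_t=\frac23\im G$, where $W$ is taken from (\ref{miura}). Put $S=\frac12E+2\Phi^2$, $\chi=\frac12(\eta_1-i\eta_2)$ and $\bar\chi=\sigma\chi$. Then
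\begin{gather*}
W=S+\tfrac32i\Phi_x,\qquad(DW)=2i\chi_x+4\Phi\chi,\qquad(\Db W)=i\bar\chi_x+4\Phi\bar\chi,\\
V=-\tfrac12(E_x-4\Phi\Phi_x)+\tfrac i2(\Phi_{xx}+4\Phi E+4\eta_1\eta_2).
\end{gather*}
The first line of $G$ in (\ref{W}) contributes to $\frac23\im G$ the terms
\begin{align*}
&\Phi_{5x}+10(S\Phi_{xxx}+S_{xx}\Phi_x)+15S_x\Phi_{xx}+20S^2\Phi_x-15\Phi_x^3\\
&\qquad+\tfrac52(E_x-4\Phi\Phi_x)(\Phi_{xx}+4\Phi E+4\eta_1\eta_2).
\end{align*}
The second line contributes
\[
5(\eta_{1,x}\eta_{2,x})_x-10\Phi_x(\eta_{1,x}\eta_1+\eta_{2,x}\eta_2)-40(\Phi^2\eta_1\eta_2)_x .
\]
Their sum is the right-hand side of (\ref{Phi}). The symmetries and currents come from Theorem \ref{real}.

The equation for the lowest component of $\Phi$ contains a fermion bilinear with symbol $5k_1k_2(k_1+k_2)$. This is not divisible by $p$, so the proof of Proposition \ref{coupled} applies.

For $\Phi=\theta_2\Psi$ we have $\eta_2=\Psi$, $E=(\cD_1\Psi)$ and $\eta_1=-\theta_2E$. Every term of (\ref{Phi}) is then a multiple of $\theta_2$, and we are left with
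\[
\Psi_t=\big[\Psi_{4x}+5E\Psi_{xx}+5E^2\Psi\big]_x-10EE_x\Psi .
\]
This is (\ref{tl}).
\end{proof}

The first two currents, obtained from $\int W$ and $\int W^2$, are
\[
\int\Phi^2\qquad\text{and}\qquad\int\big(\Phi^2E-\Phi_x^2+2\Phi^4\big).
\]
The Hamiltonian form (\ref{ham}) carries over as well. The linearization of (\ref{miura}) is $R=\frac12(\cD_1\cD_2+3i\p+8\Phi)$. From $R\Phi_t=G_x$ and $\delta\cH/\delta\Phi=R^*G$ we obtain
\begin{gather*}
\Omega\,\Phi_t=\frac{\delta\cH}{\delta\Phi},\\
\Omega=R^*\p^{-1}R=2\big(\p+\Phi\cD_1\cD_2\p^{-1}+\cD_1\cD_2\p^{-1}\Phi+8\Phi\p^{-1}\Phi\big).
\end{gather*}
The operator $\Omega$ is real and even. It defines a closed form, being the pull-back of the constant form defined by $\p^{-1}$.

\section{Conclusion}

The supercomplex S-K and K-K equations are two reductions of the coupled equation (\ref{W}). This equation has a Lax representation, a local even Hamiltonian structure and infinitely many even currents, and it supplies the Lax representation that was missing for the supercomplex K-K equation. It has four component fields, so it does not conflict with the non-existence theorem of \cite{TW}. Factorization gives the real equation (\ref{Phi}), which extends the equation of Tian and Liu to $N=2$. For every odd order the same method unites the reduced BKP and CKP hierarchies in one $N=2$ Hamiltonian hierarchy, which has a real modification.

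We have given one Hamiltonian structure for each of the two coupled equations. Whether they have a second one, compatible with it, is not settled here.

\end{document}
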